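# A Short Proof of the Reduction from Robustness Against Snapshot Isolation to Reachability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transactional program is *robust* against snapshot isolation if all of its executions under this consistency model are serializable. Beillahi, Bouajjani, and Enea reduced robustness, in polynomial time, to state reachability under serializability. Their reduction is complete because every non-robust program has a violation in which only one transaction is delayed.

We give a shorter proof of their theorem. In a violation with the fewest transactions, all dependency cycles share one edge, which leaves the transaction that starts last. Removing this edge and sorting the remaining graph topologically gives the execution that the reduction looks for. The argument places no restriction on data, control flow, or the number of processes.

## 1 Introduction

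Programs that access a database are easiest to understand when their transactions appear to run one at a time. Many databases offer instead the weaker guarantee of *snapshot isolation* (SI) [3]. A transaction then works on the state of the database at its start, and two overlapping transactions may both commit if they write to different variables. When this freedom creates no new behavior, the program is *robust*, and it can be verified as if it ran under serializability.

Beillahi, Bouajjani, and Enea [2] associate with a program P an instrumented program ⟦P⟧ of polynomial size. Their main theorem says that P is not robust iff ⟦P⟧ reaches an error state when its transactions run atomically over a sequentially consistent (SC) memory. The instrumentation can delay just one transaction. The difficulty is therefore to turn an arbitrary violation into one with a single delay. Transactions cannot be reordered freely for this purpose, since the values they read determine what they do next.

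Our contribution is a simpler proof of this theorem. We choose a violation with the fewest transactions and show that one edge lies on all of its cycles (Lemma 3). A single topological sort then produces the required execution. It replaces the successive commutations of events used in [2].

The theorem and the design of the instrumentation are due to [2]. Section 5 spells out the instrumentation, including one correction to the printed code. The only result we import is the classical characterization of serializability by acyclicity.

## 2 Overview

Consider the following program with four processes, in which all variables are initially 0.

```
t: [ r1 := y; r2 := z; assume r1 = r2 = 0; x := 1 ]
u: [ y := 1 ]
v: [ z := 1 ]
ℓ: [ r3 := y; r4 := z; assume r3 = r4 = 1; r5 := x ]
```

Write isu(·) for the issue (start) of a transaction and com(·) for its commit. SI allows the execution

> isu(u) · isu(t) · isu(v) · com(u) · com(v) · isu(ℓ) · com(t) · com(ℓ),

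in which no commit directly follows its issue. Here t misses the writes of u and v, while ℓ observes both and misses the write of t. This gives two dependency cycles, t → u → ℓ → t and t → v → ℓ → t. We cannot keep just one of them, because ℓ needs both u and v in order to run.

**Finding the common edge.** The last transaction to start is ℓ. Each of its successors in the dependency graph commits after ℓ starts, which is too late for anyone to observe. So ℓ, or any one of its successors, can be deleted without disturbing the other transactions. In a smallest violation, these transactions must therefore lie on every cycle. A shortest cycle has no chord, so ℓ has just one successor, here t.

**Removing the edge.** Without ℓ → t the graph is acyclic, and t, u, v, ℓ is a topological order. We run the transactions in this order and postpone the commit of t:

> isu(t) · isu(u) · com(u) · isu(v) · com(v) · isu(ℓ) · com(ℓ) · com(t).

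The order respects every edge that we kept, and the postponement respects the one we removed. All reads therefore return the same values as before, and only t is delayed.

## 3 Programs

We use the language of [2]. A program consists of processes, which have local registers and communicate through shared variables over an arbitrary data domain. The instructions are `begin`, `commit`, reads `r := x`, writes `x := e`, and `assume b`, where e and b are expressions over registers. Labels and `goto` provide loops and nondeterministic branching.

Under SI, `begin` takes a private copy of the shared memory, on which the subsequent reads and writes operate. The instruction `commit` publishes the variables that were written. It is allowed only if no other process has published any of them since the matching `begin`. Attempts that abort or never commit are discarded. We consider finite executions, which suffice to exhibit any dependency cycle. We now restate this semantics at the level of whole transactions.

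**Transactions.** A *transaction* is one pass of a process from `begin` to `commit`, together with its starting local state and the values it reads and writes. A read is *external* if the transaction has not previously written the same variable.

A *location* is a shared variable or a process. A *state* assigns a value to each variable and a local state (label and registers) to each process. For a transaction t, we define two sets of locations:

- W(t) consists of the process of t and the variables that t writes;
- A(t) consists of W(t) and the variables that t reads.

We say that t is *enabled* in a state if that state supplies its starting local state and the values of its external reads. This depends only on the locations in A(t). *Applying* t sets each location in W(t) to the final value that t gives it.

**Executions.** A *schedule* of a finite set of transactions is an ordering of their events isu(t) and com(t), with each issue before its commit. We say that u *sees* v if com(v) precedes isu(u). The *snapshot* of u is obtained from the initial state by applying the transactions that u sees, in commit order. A schedule is an *execution* under SI when:

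- **(E1)** every transaction is enabled in its snapshot;
- **(E2)** if u ≠ v and W(u) ∩ W(v) ≠ ∅, then one of u, v sees the other.

For a variable, (E2) is the test made at commit. For a process, it says that the process runs one transaction at a time.

Inside a schedule, t abbreviates isu(t) · com(t). A schedule made of such pairs is *serial*. The executions under serializability are the serial executions.

## 4 Robustness Against SI

The *trace* of an execution consists of its transactions and the following relations between distinct transactions:

- (v, u) ∈ PO if they belong to the same process and v comes first;
- (v, u) ∈ WW if they write a common variable and v commits first;
- (v, u) ∈ WR if u reads some x externally and v is the last writer of x that u sees;
- (u, v) ∈ RW if u reads some x externally and v is a writer of x that u does not see.

The transitive closure of their union is the *happens-before* relation HB.

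**Theorem 1 ([1, 13]).** *An execution has the same trace as some serial execution iff its relation HB is acyclic.*

**Definition 1.** A program is *robust* against SI if each of its executions has the same trace as some serial execution.

An execution whose HB is cyclic is an *anomaly*. Thus a program is robust iff it has no anomaly.

**Dependency graph.** One rule can replace the four relations. For distinct transactions, say that v *affects* u if W(v) ∩ A(u) ≠ ∅. The vertices of the graph G(ρ) are the transactions of the execution ρ. Whenever v affects u, it has the edge

> v → u if u sees v, and u → v otherwise.

**Lemma 1.** *The transitive closure of → is HB. In particular, ρ is an anomaly iff G(ρ) has a cycle.*

*Proof.* If (v, u) is in PO, WW, or WR, then v affects u and u sees v, by (E2) in the first two cases. If (u, v) ∈ RW, then v affects u and u does not see v. So all these pairs are edges.

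Conversely, let x ∈ W(v) ∩ A(u). If x ∈ W(u), then by (E2) the resulting edge goes from the earlier transaction to the later one, and it is in PO or WW. Otherwise u reads x externally. The edge is then in RW if u does not see v, and in WR or the composition WW;WR if it does. ∎

## 5 Reducing Robustness against SI to SC Reachability

The program ⟦P⟧ runs P serially, delays one transaction, and then follows the dependencies leaving that transaction until they return to it. At each `begin`, a process chooses one of three roles and keeps it until the matching `commit`: *normal*, *attacker*, or *helper*.

There is a global Boolean `a_tr`, and each process p has Booleans `p.hbh` and `p.hit`. Each shared variable x has a copy `x'`, a Boolean `x.event'`, and two flags `x.event` and `x.eventI` with values in {⊥, ld, st}. All flags start at false or ⊥. Conditionals and tests of shared flags abbreviate the usual code with scratch registers. The original `assume` instructions are kept in all roles.

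A normal transaction executes `assume ¬a_tr` after `begin`, and otherwise runs the original code.

### 5.1 Instrumentation of the Attacker

The attacker runs the delayed transaction on the copies, records its accesses, and stops.

```
begin   ↦  begin; assume ¬a_tr; a_tr := true; for all x: x' := x
r := x  ↦  r := x'; x.event := ld
x := e  ↦  x' := e; x.event' := true
commit  ↦  commit; halt this process
```

### 5.2 Instrumentation of the Happens-Before Helpers

A helper transaction may not write a variable that the attacker wrote. It must also depend on the attacker or on an earlier helper transaction, which `p.hbh` records. The flag `x.eventI` keeps the value of `x.event` from the start of the transaction.

```
begin   ↦  begin; assume a_tr; for all x: x.eventI := x.event
r := x  ↦  r := x; if x.event = ⊥ then x.event := ld;
           if x.eventI = st then p.hbh := true;
           if x.event' then p.hit := true
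x := e  ↦  assume ¬x.event'; x := e; x.event := st;
           if x.eventI ≠ ⊥ then p.hbh := true
commit  ↦  assume p.hbh; commit; if p.hit then goto error
```

This code implements the construction described in the text of [2, Section 5]. There the attacker guesses which of its written variables a helper will read, whereas `p.hit` watches all of them. The listing in the arXiv version of [2] allows the guess only when `x.event` = ⊥. Taken literally, this guard misses the write skew in which both transactions read x and y, and then one writes x and the other writes y. We follow the text, which has no such restriction.

### 5.3 Correctness

Each instruction is replaced by a bounded number of instructions, if a bulk copy counts as one. Expanding the copies multiplies the size by at most the number of variables. The following theorem is therefore a polynomial-time reduction.

**Theorem 2 ([2, Theorem 2]).** *P is not robust against SI iff ⟦P⟧ reaches the error state under serializability.*

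Appendix A shows that a non-robust program has an anomaly of a special form. Appendix B checks that ⟦P⟧ searches for exactly this form. The complexity bounds for finite-state programs follow from the theorem as in [2].

## 6 Related Work

The closest work is [2], which adapts the attacker and helper method of Bouajjani, Derevenetc, and Meyer for TSO [4]. We keep its instrumentation and its plan of first finding a normal form for anomalies. The proof of the normal form differs in three ways:

- The proof in [2] minimizes the number of delayed transactions, which is defined through an auxiliary "happens-before through" relation on events. We minimize the number of transactions and need no dependency relation on events.
- It proceeds through six lemmas and relies on commuting independent events. We write the final schedule down at once and check it in two cases.
- The requirement that every helper depend on the attacker is justified there by a further commutation. Here it follows from the choice of topological order.

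Fekete et al. [10] showed that every dependency cycle under SI has two consecutive RW edges. The transaction between them is called a pivot, and our delayed transaction is one. Fekete [9] used chord-free cycles to characterize robustness for a fixed set of transactions, and this approach was developed into characterizations by split schedules [11, 14]. Our use of a shortest cycle comes from this line of work and from [13]. In [9, 11, 14], a transaction is a fixed sequence of operations, so the transactions of one cycle can be run on their own. Section 2 shows that this fails for programs.

Violations of minimal length are used in [7]. Removing a last step to recover a sequentially consistent execution is the idea behind [5, 12]. The recent metatheorem of Conrado et al. [6] similarly exploits prefix-closedness, and obtains PSPACE bounds for many memory models through bounded pathwidth and automata. It concerns finite-data programs with individual memory accesses. Derevenetc, Meyer, and Schweizer [8] prove a single-delay theorem for store-atomic memory models, using a lexicographic cost with three components.

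To our knowledge, Lemma 3 and the derivation of the normal form from it are new.

## A Proofs of Section 5: Characterization of Robustness

**Definition 2.** An *attack* is an execution

> α · isu(t) · u₁ ⋯ uₙ · com(t),

with α serial and n ≥ 1, in which each uᵢ has an incoming edge from one of t, u₁, …, uᵢ₋₁, and uₙ → t.

**Theorem 3.** *A program is not robust against SI iff it has an attack.*

The proof uses two lemmas. The first is a routine test for when transactions can be deleted or rescheduled. A deleted transaction is seen by no one.

**Lemma 2.** *Let ρ be an execution and ρ′ a schedule of some of its transactions. Suppose that*

> (∗) *for every u in ρ′ and every v in ρ that affects u, u sees v in ρ′ iff u sees v in ρ.*

*Then ρ′ is an execution, and G(ρ′) is the subgraph of G(ρ) induced by its transactions.*

*Proof.* Two transactions of ρ′ that write a common location affect each other. One sees the other in ρ, and by (∗) it still does in ρ′. This gives (E2), and shows that the two commit in the same order in both schedules.

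Hence, for u in ρ′ and x ∈ A(u), the transaction u sees the same writers of x in the same order. Its two snapshots agree on A(u), which gives (E1). The claim about edges follows from (∗) and their definition. ∎

The second lemma is the main step. Call a transaction *unseen* if no transaction sees it, that is, if it commits after the last issue.

**Lemma 3.** *Let ρ be an anomaly of a program, with as few transactions as possible. Then G(ρ) has an edge ℓ → t that lies on every cycle, with ℓ and t both unseen.*

*Proof.* Deleting an unseen transaction satisfies (∗). It therefore leaves an execution, whose graph is acyclic by minimality. So every cycle of G(ρ) contains every unseen transaction.

Let ℓ be the transaction issued last, which is unseen. Consider an edge ℓ → v. Since v does not see ℓ, this edge is present because ℓ does not see v. Thus v commits after the last issue, and it is unseen too.

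Every cycle therefore contains ℓ and all its successors. Take a shortest cycle, and let t follow ℓ on it. An edge from ℓ to any other vertex of this cycle would give a shorter cycle. So t is the only successor of ℓ, and every cycle uses ℓ → t. ∎

*Proof of Theorem 3.* An attack has a path from t to uₙ and an edge back, so it is an anomaly.

Conversely, suppose that the program is not robust, and take ρ, ℓ, t as in Lemma 3. Let H be G(ρ) without the edge ℓ → t. Then H is acyclic and has a path from t to ℓ.

List ℓ and its ancestors in H in a topological order, placing first those that are not reachable from t in H. This is possible because no edge leaves the set of vertices reachable from t. The list has the form α, t, u₁, …, uₙ with uₙ = ℓ. Each uᵢ is reachable from t, so it has an incoming edge from one of t, u₁, …, uᵢ₋₁. Put

> ρ′ = α · isu(t) · u₁ ⋯ uₙ · com(t).

In ρ′, a transaction u sees v iff v is listed before u and v ≠ t. To check (∗), let u be listed and let v affect u.

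- Suppose that u sees v in ρ. Then v is neither ℓ nor t, and v → u is an edge of H. So v is listed before u, and u sees v in ρ′.
- Suppose that u does not see v in ρ. Then u → v is an edge of G(ρ). Either v = t, or this edge is in H and v is not listed before u. In both cases u does not see v in ρ′.

By Lemma 2, ρ′ is an execution and retains all edges between its transactions, including uₙ → t. It is therefore an attack. ∎

*Remark.* This attack also has the other properties listed in the normal form of [2]. Every uᵢ lies on a path from t to uₙ, and by (E2) none writes a location in W(t). The edges t → u₁ and uₙ → t thus come from variables y ∈ A(t) ∖ W(t) and x ∈ W(t) ∖ W(uₙ). They are RW edges, and x ≠ y.

## B Proofs of Section 5: Soundness and Completeness of the Instrumentation

*Proof of Theorem 2.* By Theorem 3, it suffices to show that ⟦P⟧ reaches the error state iff P has an attack.

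We first unfold Definition 2. A schedule α · isu(t) · u₁ ⋯ uₙ · com(t), with α serial and n ≥ 1, is an attack iff:

- **(A1)** α · t and α · u₁ ⋯ uₙ are serial executions;
- **(A2)** no uᵢ belongs to the process of t or writes a variable that t writes;
- **(A3)** each uᵢ has the same process as an earlier uⱼ, or reads a variable written by an earlier uⱼ, or writes a variable that is read by t or accessed by an earlier uⱼ;
- **(A4)** uₙ reads a variable that t writes.

Indeed, (A1) and (A2) are (E1) and (E2) for this schedule. Neither of t and uᵢ sees the other, so t → uᵢ iff uᵢ affects t, and uₙ → t iff t affects uₙ. For j < i, we have uⱼ → uᵢ iff one of the two affects the other. Given (A2), the edge conditions of Definition 2 become (A3) and (A4).

Now consider a serial run of ⟦P⟧. Because of `a_tr`, it consists of normal transactions α, possibly followed by one attacker transaction t and then helper transactions u₁, u₂, and so on. The attacker starts from the state reached by α and leaves the original shared variables unchanged. So all these transactions read the values prescribed by (A1). By induction on i, when uᵢ begins:

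- `x.event'` holds iff t writes x;
- `x.event` = st iff an earlier uⱼ writes x;
- `x.event` ≠ ⊥ iff t reads x or an earlier uⱼ accesses x;
- `p.hbh` holds iff p executed an earlier uⱼ.

Throughout uᵢ, `x.eventI` keeps this value of `x.event`. Consequently, halting the attacker and `assume ¬x.event'` impose exactly (A2) on uᵢ, and `assume p.hbh` imposes exactly (A3). The added code blocks uᵢ in no other way. Finally, uᵢ sets `p.hit`, and goes to the error state after committing, iff it reads a variable that t writes.

**Soundness.** Cut a run that reaches the error state after the first helper transaction that sets `p.hit`. Its transactions satisfy (A1)–(A4), so they form an attack.

**Completeness.** Given an attack, run α in the normal role, t as the attacker, and u₁, …, uₙ as helpers. By (A1)–(A3) no step blocks, and by (A4) the error state is reached after uₙ at the latest. ∎
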